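\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\ha}{\frac12}
\renewcommand{\abstractname}{Summary}

\title{A Short Proof of Invertibility for Singular Localised Boundary-Domain Integral Equations of Anisotropic Acoustic Scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the singular localised boundary-domain integral equations that Chkadua, Mikhailov and Natroshvili derived for acoustic scattering by a penetrable anisotropic inhomogeneous body. They proved the invertibility of the corresponding operator by the Vishik--Eskin method. We prove the same theorem without Wiener--Hopf factorisation, boundary symbols or homotopies. One integration by parts expresses the singular domain equation as the localised volume potential of a weak differential equation. This potential is an isomorphism, and after it is cancelled the Lax--Milgram lemma and the Fredholm alternative finish the proof. The argument covers every real frequency. It needs only Lipschitz coefficients and two, rather than four, derivatives of the cut-off function.
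\end{abstract}

\section{Introduction}

We are concerned with a time-harmonic acoustic wave that meets a bounded penetrable body. The body is anisotropic and inhomogeneous, the surrounding medium is anisotropic and homogeneous, and the material parameters may jump at the interface. An explicit fundamental solution is usually lacking inside the body. Chkadua et al \cite{CMN18} replaced it by the harmonic fundamental solution multiplied by a cut-off function $\chi$, and obtained a system of \emph{localised boundary-domain integral equations} (LBDIEs). Their main theorem \cite[Section 4]{CMN18} states that the associated \emph{localised boundary-domain integral operator} (LBDIO) is invertible at every real frequency.

Localised equations of this kind were proposed by Mikhailov \cite{Mik02}. For a scalar coefficient their domain kernels are weakly singular, and they were analysed in Chkadua et al \cite{CMN09}. For a matrix coefficient the domain operator is a Cauchy singular integral, and invertibility has been obtained from the Vishik--Eskin theory; see Chkadua et al \cite{CMN13,CMN17} and, more recently, Chkadua \& Ediberidze \cite{CE}.

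The proof in \cite{CMN18}, which is the only one we know for the scattering operator, takes that route. It factorises the symbol, verifies the \v Sapiro--Lopatinski\u\i\ condition by residue calculations, computes the index by two homotopies, and applies a regulariser to the null space. The transmission problem itself is also solved variationally in \cite[Section 5]{CMN18}; see Gorgisheli et al \cite{GMN} for Lipschitz interfaces. As the closing remark of that section points out, this does not give invertibility of the LBDIO, because it reaches only right-hand sides of a special form.

Our aim is to show that a variational argument does suffice. It rests on the identity
\[
\beta u+\mathcal N_\chi u-V_\chi\psi+W_\chi\gamma^+u=\mathcal P_\chi(\check A_2u+\gamma^*\psi).
\]
On the left is the singular domain operator of the system. On the right, the localised volume potential $\mathcal P_\chi$ is applied to the weak form of the interior Neumann problem. Since $\mathcal P_\chi$ maps the dual of $H^1$ isomorphically onto $H^1$, \emph{every} right-hand side is a volume potential, and $\mathcal P_\chi$ can be cancelled. The remaining system contains neither $\chi$ nor a singular domain integral.

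The ingredients are known, and we claim only this way of combining them. The positivity of the symbol of $-\mathcal P_\chi$ and the invertibility of $\mathcal P_\chi$ go back to \cite{CMN09}, which is the closest predecessor of our argument. In \cite{CMN18} they enter only through an injectivity lemma. The integration by parts appears in \cite{CMN17,CMN18}, where it gives regularity. The operator $\check A_2$ is taken from Mikhailov \cite{Mik18}, who treats non-localised equations with a scalar coefficient. Newton potentials of $H^{-1}$ densities are also the basis of Caetano et al \cite{Cae}. The compactness argument for the remaining system is that of Johnson \& N\'ed\'elec \cite{JN}, and the uniqueness and equivalence arguments follow \cite{CMN18}.

We use no lemma of \cite{CMN18} or \cite{CMN09} without proof. Beyond standard Sobolev space theory and interior elliptic regularity, we quote only classical facts about Laplace and Helmholtz potentials, the Calder\'on--Zygmund theorem, Rellich's lemma and unique continuation.

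Section \ref{s2} states the transmission problem and proves uniqueness. Section \ref{s3} introduces the LBDIE system, derives the identity above and proves equivalence. The main result is Theorem \ref{main} in Section \ref{s4}. Three short appendices deal with the cut-off functions and the potentials.

\section{Formulation of the transmission problem}\label{s2}

Let $\Omega_2\subset\R^3$ be a bounded domain with connected $C^\infty$ boundary $S$. Put $\Omega_1=\R^3\setminus\overline\Omega_2$, and let $n$ be the unit normal pointing into $\Omega_1$. For $\omega\in\R$ set
\[
A_qu=\operatorname{div}(\mathbf a_q\nabla u)+\omega^2\kappa_qu,\qquad q=1,2,
\]
where the matrices $\mathbf a_q$ are real, symmetric and uniformly positive definite. The matrix $\mathbf a_1$ and the number $\kappa_1>0$ are constant. We assume that $\mathbf a_2$ is Lipschitz on $\overline\Omega_2$ and that $\kappa_2$ is real and bounded. This includes the $C^2$ coefficients of \cite{CMN18}.

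Functions are complex-valued, and both $\langle\cdot,\cdot\rangle$ and the dot product are bilinear. The traces on $S$ from $\Omega_2$ and $\Omega_1$ are $\gamma^+$ and $\gamma^-$. The space $H^1_{loc}(\Omega_1)$ consists of the functions that are in $H^1(\Omega_1\cap B)$ for every ball $B$. We write $H^{1,0}(\Omega_2;A)=\{u\in H^1(\Omega_2):Au\in L_2(\Omega_2)\}$, with the graph norm. For $u\in H^{1,0}(\Omega_2;A_q)$ the co-normal derivative $T_q^+u\in H^{-\ha}(S)$ is defined by Green's first identity
\begin{equation}\label{green}
\langle T_q^+u,\gamma^+v\rangle=\int_{\Omega_2}\big(\mathbf a_q\nabla u\cdot\nabla v-\omega^2\kappa_quv+vA_qu\big)\,dx,\qquad v\in H^1(\Omega_2).
\end{equation}
The derivative $T_1^-$ is defined likewise in $\Omega_1$, with the opposite sign and with $v$ of bounded support. On smooth functions these operators equal $T_q=n\cdot\mathbf a_q\nabla$.

Let $\widetilde H^{-1}(\Omega_2)$ be the dual of $H^1(\Omega_2)$. The restriction map $H^1(\R^3)\to H^1(\Omega_2)$ is onto. Hence $\widetilde H^{-1}(\Omega_2)$ is, with an equivalent norm, a closed subspace of $H^{-1}(\R^3)$, and its elements are supported in $\overline\Omega_2$. It contains $L_2(\Omega_2)$, extended by zero. Define the bounded operators $\check A_2:H^1(\Omega_2)\to\widetilde H^{-1}(\Omega_2)$ and $\gamma^*:H^{-\ha}(S)\to\widetilde H^{-1}(\Omega_2)$ by
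\[
\langle\check A_2u,v\rangle=-\int_{\Omega_2}\big(\mathbf a_2\nabla u\cdot\nabla v-\omega^2\kappa_2uv\big)\,dx,
\qquad \langle\gamma^*\psi,v\rangle=\langle\psi,\gamma^+v\rangle .
\]
Testing first with $v\in C_0^\infty(\Omega_2)$ and then using \eqref{green}, we see that for $f\in L_2(\Omega_2)$,
\begin{equation}\label{weak}
\check A_2u+\gamma^*\psi=f\quad\Longleftrightarrow\quad A_2u=f\ \text{ in }\Omega_2\ \text{ and }\ T_2^+u=\psi .
\end{equation}

Put $z=\mathbf a_1^{-1/2}x$, $J=(\det\mathbf a_1)^{1/2}$ and $\lambda=\omega\kappa_1^{1/2}$. If $\nu$ is the unit normal to the image of a surface under $x\mapsto z$, then
\begin{equation}\label{change}
A_1=\Delta_z+\lambda^2,\qquad T_1w\,dS_x=J\,\partial_\nu w\,dS_z .
\end{equation}
The class $Z(\Omega_1)$ of radiating functions consists of those $v$ that are $C^1$ near infinity and satisfy
\[
v=O(|z|^{-1}),\qquad \nabla_zv-i\lambda\frac{z}{|z|}\,v=O(|z|^{-2}).
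\]
These are the conditions of \cite{CMN18}, written in the variable $z$.

Let $f_2\in L_2(\Omega_2)$, $\varphi_0\in H^{\ha}(S)$ and $\psi_0\in H^{-\ha}(S)$, and let $f_1\in L_2(\Omega_1)$ have bounded support. The transmission problem asks for $u_2\in H^1(\Omega_2)$ and $u_1\in H^1_{loc}(\Omega_1)\cap Z(\Omega_1)$ such that
\begin{equation}\label{TP}
A_qu_q=f_q\ \text{ in }\Omega_q\ \ (q=1,2),\qquad \gamma^+u_2-\gamma^-u_1=\varphi_0,\qquad T_2^+u_2-T_1^-u_1=\psi_0 .
\end{equation}

Uniqueness depends on two classical results.
\begin{itemize}
\item \emph{Rellich's lemma} (Colton \& Kress \cite[Ch.~2]{CK2}). Let $\lambda\ne0$ be real. If $\Delta v+\lambda^2v=0$ in a connected exterior domain and $\int_{|z|=R}|v|^2\,dS\to0$ as $R\to\infty$, then $v=0$.
\item \emph{Unique continuation} (H\"ormander \cite[Section 17.2]{Hor}). On a connected open set, let $\mathbf a$ be real, symmetric, positive definite and Lipschitz, and let $c$ be bounded. A locally $H^1$ solution of $\operatorname{div}(\mathbf a\nabla v)+cv=0$ that vanishes on a non-empty open subset vanishes identically.
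\end{itemize}

\begin{theorem}\label{uniq}
If all the data in \eqref{TP} are zero, then $u_1=0$ and $u_2=0$.
\end{theorem}

\begin{proof}
Let $E_R=\{x:|z|<R\}$ with $R$ large. Add Green's first identities for $\Omega_2$ and $\Omega_1\cap E_R$. The terms on $S$ cancel, so \eqref{change} and the radiation conditions give
\[
\sum_{q=1}^2\int_{\Omega_q\cap E_R}\big(\mathbf a_q\nabla u_q\cdot\nabla\overline{u_q}-\omega^2\kappa_q|u_q|^2\big)\,dx
=i\lambda J\int_{|z|=R}|u_1|^2\,dS_z+O(R^{-1}).
\]
The left side is real. If $\omega\neq0$, take imaginary parts and apply Rellich's lemma to get $u_1=0$. If $\omega=0$, let $R\to\infty$ to get $\nabla u_1=0$; then $u_1=0$ because it decays.

Thus $\gamma^+u_2=0$ and $T_2^+u_2=0$. Extend $\mathbf a_2$ and $\kappa_2$, with the same properties, to a connected neighbourhood of $\overline\Omega_2$. By \eqref{green}, the zero extension of $u_2$ is an $H^1$ solution there. Unique continuation gives $u_2=0$.
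\end{proof}

\section{Reduction to the LBDIE system and equivalence theorem}\label{s3}

\subsection{Integral relations in the bounded domain}

From now on $\chi$ belongs to the class $X^2_+$ of Appendix \ref{A}, which contains the class $X_+^4$ used in \cite{CMN18}. Put
\[
P_\chi(x)=-\frac{\chi(x)}{4\pi|x|},\qquad \beta=\tfrac13\operatorname{tr}\mathbf a_2,\qquad \mu=\tfrac12\,n\cdot\mathbf a_2n .
\]
Write $\mathbf P_\chi f=P_\chi*f$, and let $\mathcal P_\chi f$ be its restriction to $\Omega_2$. For $y\in\Omega_2$ define
\begin{gather*}
V_\chi\psi(y)=-\int_SP_\chi(x-y)\psi(x)\,dS_x,\qquad
W_\chi\varphi(y)=-\int_S[T_2(x,\partial_x)P_\chi(x-y)]\varphi(x)\,dS_x,\\
\mathcal N_\chi u(y)=\lim_{\varepsilon\to0}\int_{\Omega_2\setminus B(y,\varepsilon)}[A_2(x,\partial_x)P_\chi(x-y)]\,u(x)\,dx .
\end{gather*}
Thus $V_\chi=-\mathcal P_\chi\gamma^*$. The direct values of $V_\chi$ and $W_\chi$ on $S$, the latter as a principal value, are denoted by $\mathcal V_\chi$ and $\mathcal W_\chi$. The required continuity and trace properties are proved in Lemma \ref{LB}.

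\begin{lemma}\label{iso}
The operator $\mathcal P_\chi:\widetilde H^{-1}(\Omega_2)\to H^1(\Omega_2)$ is an isomorphism.
\end{lemma}

\begin{proof}
By Lemma \ref{LA}, $-\mathbf P_\chi$ is a Fourier multiplier whose symbol $\sigma_\chi(|\xi|)$ lies between two positive multiples of $(1+|\xi|^2)^{-1}$. Hence $\mathcal P_\chi$ is bounded, and for $f\in\widetilde H^{-1}(\Omega_2)$,
\[
-\langle\overline f,\mathcal P_\chi f\rangle=(2\pi)^{-3}\int_{\R^3}\sigma_\chi(|\xi|)\,|\widehat f(\xi)|^2\,d\xi\ \ge\ c\,\|f\|^2_{\widetilde H^{-1}(\Omega_2)} .
\]
Since $H^1(\Omega_2)$ is the dual of $\widetilde H^{-1}(\Omega_2)$, the Lax--Milgram lemma applies.
\end{proof}

For $U=(u,\psi,\varphi)$ in $\mathbb X:=H^1(\Omega_2)\times H^{-\ha}(S)\times H^{\ha}(S)$, the first two rows of the LBDIO are
\begin{align*}
\mathbf M_1U&=\beta u+\mathcal N_\chi u-V_\chi\psi+W_\chi\varphi&&\text{in }\Omega_2,\\
\mathbf M_2U&=\gamma^+\mathcal N_\chi u-\mathcal V_\chi\psi+[(\beta-\mu)I+\mathcal W_\chi]\varphi&&\text{on }S.
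\end{align*}

\begin{lemma}\label{key}
Let $U\in\mathbb X$ and $d=\varphi-\gamma^+u$. Then $\mathcal N_\chi u\in H^1(\Omega_2)$, and
\begin{equation}\label{rows}
\mathbf M_1U=\mathcal P_\chi(\check A_2u+\gamma^*\psi)+W_\chi d,\qquad
\mathbf M_2U=\gamma^+\mathbf M_1U+\beta d .
\end{equation}
\end{lemma}

\begin{proof}
Let $u\in C^1(\overline\Omega_2)$ and $y\in\Omega_2$. Write $p(x)=P_\chi(x-y)$, $\theta=(x-y)/|x-y|$ and $\Omega^\varepsilon=\Omega_2\setminus\overline{B(y,\varepsilon)}$. For small $\varepsilon$, the divergence theorem gives
\[
\int_{\Omega^\varepsilon}uA_2p\,dx
=-\int_{\Omega^\varepsilon}(\mathbf a_2\nabla u\cdot\nabla p-\omega^2\kappa_2up)\,dx+\int_Su\,T_2p\,dS-\int_{|x-y|=\varepsilon}u\,\theta\cdot\mathbf a_2\nabla p\,dS .
\]
On the small sphere, $\nabla p=\theta/(4\pi\varepsilon^2)+O(\varepsilon^{-1})$ by \eqref{D}. The mean of $\theta\cdot\mathbf a_2(y)\theta$ over all directions is $\beta(y)$. Letting $\varepsilon\to0$, we obtain
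\begin{equation}\label{N}
\mathcal N_\chi u=\mathcal P_\chi\check A_2u-W_\chi\gamma^+u-\beta u .
\end{equation}
By Lemmas \ref{iso} and \ref{LB}, both sides are continuous from $H^1(\Omega_2)$ to $L_2(\Omega_2)$, and the right side takes values in $H^1(\Omega_2)$. So \eqref{N} holds for all $u\in H^1(\Omega_2)$, and $\mathcal N_\chi u\in H^1(\Omega_2)$.

The first formula in \eqref{rows} is \eqref{N} combined with $V_\chi=-\mathcal P_\chi\gamma^*$. The second follows by taking the trace in the definition of $\mathbf M_1U$ and using \eqref{trace}.
\end{proof}

\subsection{Integral relations in the unbounded domain}

Let $V_\omega$, $W_\omega$ and $\mathcal P_\omega$ be the radiating single layer, double layer and volume potentials of $A_1$. They and their boundary operators are described in Appendix \ref{C}. Fix a real $\alpha\ne0$. The combined-field operators of \cite{CMN18} (cf. Burton \& Miller \cite{BM}) are
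\[
\mathcal K_\omega=(T_1^+-i\alpha\gamma^+)V_\omega,\qquad
\mathcal M_\omega=(T_1^+-i\alpha\gamma^+)W_\omega,\qquad
\Psi_\omega=(T_1^+-i\alpha\gamma^+)\mathcal P_\omega ,
\]
and the third row of the LBDIO is
\[
\mathbf M_3U=\mathcal K_\omega\psi-\mathcal M_\omega\varphi\qquad\text{on }S.
\]
Below, $\mathcal L_\omega=T_1^\pm W_\omega$, and $W_0$, $\mathcal L_0$ are the operators at $\omega=0$.

\begin{lemma}\label{cpt}
The operators $\mathcal K_\omega-\ha I:H^{-\ha}(S)\to H^{-\ha}(S)$ and $\mathcal M_\omega-\mathcal L_0:H^{\ha}(S)\to H^{-\ha}(S)$ are compact. Moreover, $\langle\mathcal L_0\varphi,\overline\varphi\rangle\le0$ for all $\varphi\in H^{\ha}(S)$.
\end{lemma}

\begin{proof}
By the jump relations \eqref{jump},
\[
\mathcal K_\omega-\tfrac12I=\mathcal W_\omega'-i\alpha\gamma^+V_\omega,\qquad
\mathcal M_\omega-\mathcal L_0=(\mathcal L_\omega-\mathcal L_0)-i\alpha\gamma^+W_\omega .
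\]
It is enough to see that each term maps continuously into $H^{\ha}(S)$. For the two traces this is (C1), and for $\mathcal W'_\omega$ it is (C2). Next, neither the trace nor the co-normal derivative of $v=W_\omega\varphi-W_0\varphi$ jumps across $S$. Hence $\operatorname{div}(\mathbf a_1\nabla v)=-\omega^2\kappa_1W_\omega\varphi$ in all of $\R^3$. Interior regularity gives $\|v\|_{H^2(\Omega_2)}\le C\|\varphi\|_{H^{1/2}(S)}$, which bounds $(\mathcal L_\omega-\mathcal L_0)\varphi=T_1^+v$ in $H^{\ha}(S)$.

Finally, Green's first identity for $w=W_0\varphi$ on both sides of $S$ gives
\[
0\le\int_{\R^3\setminus S}\mathbf a_1\nabla w\cdot\nabla\overline w\,dx
=\langle\mathcal L_0\varphi,\overline{\gamma^+w-\gamma^-w}\rangle=-\langle\mathcal L_0\varphi,\overline\varphi\rangle .\qedhere
\]
\end{proof}

\subsection{Equivalence with the system of integral equations}

The unknowns of the LBDIE system are $U=(u_2,\psi_2,\varphi_2)\in\mathbb X$ and $(u_1,\psi_1,\varphi_1)\in H^1_{loc}(\Omega_1)\times H^{-\ha}(S)\times H^{\ha}(S)$. The equations are
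\begin{gather}
\mathbf M_1U=\mathcal P_\chi f_2,\qquad \mathbf M_2U=\gamma^+\mathcal P_\chi f_2,\label{e1}\\
\mathbf M_3U=\Psi_\omega f_1+\mathcal K_\omega\psi_0-\mathcal M_\omega\varphi_0,\label{e2}\\
\psi_2-\psi_1=\psi_0,\qquad\varphi_2-\varphi_1=\varphi_0,\label{e3}\\
u_1+V_\omega\psi_1-W_\omega\varphi_1=\mathcal P_\omega f_1\quad\text{in }\Omega_1 .\label{e4}
\end{gather}

\begin{theorem}\label{equiv}
System \eqref{e1}--\eqref{e4} holds if and only if $(u_1,u_2)$ solves the transmission problem \eqref{TP} and
\begin{equation}\label{cauchy}
\varphi_2=\gamma^+u_2,\qquad\psi_2=T_2^+u_2,\qquad\varphi_1=\gamma^-u_1,\qquad\psi_1=T_1^-u_1 .
\end{equation}
\end{theorem}

\begin{proof}
Since $\beta>0$, Lemmas \ref{key} and \ref{iso} show that \eqref{e1} is equivalent to $\varphi_2=\gamma^+u_2$ and $\check A_2u_2+\gamma^*\psi_2=f_2$. By \eqref{weak}, the last equation means $A_2u_2=f_2$ and $\psi_2=T_2^+u_2$.

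Put $w=\mathcal P_\omega f_1-V_\omega\psi_1+W_\omega\varphi_1$ in $\R^3\setminus S$. Given \eqref{e3}, equation \eqref{e2} says that $T_1^+w=i\alpha\gamma^+w$. Equation \eqref{e4} says that $u_1=w$ in $\Omega_1$.

Suppose that the system holds. Then $u_1$ is radiating and $A_1u_1=f_1$. As $A_1w=0$ in $\Omega_2$, identity \eqref{green} shows that $\langle T_1^+w,\overline{\gamma^+w}\rangle=i\alpha\|\gamma^+w\|^2_{L_2(S)}$ is real. Hence $\gamma^+w=0$ and $T_1^+w=0$. The jump relations now give $\gamma^-u_1=\varphi_1$ and $T_1^-u_1=\psi_1$. So \eqref{cauchy} holds, and \eqref{e3} becomes the pair of transmission conditions.

Conversely, \eqref{TP} and \eqref{cauchy} imply \eqref{e1} and \eqref{e3}. By (C3) they also imply $w=0$ in $\Omega_2$ and $w=u_1$ in $\Omega_1$, which give \eqref{e2} and \eqref{e4}.
\end{proof}

\section{Analysis of the LBDIO}\label{s4}

Let $\mathbb Y=H^1(\Omega_2)\times H^{\ha}(S)\times H^{-\ha}(S)$. The LBDIO of \cite{CMN18} is
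\[
\mathbf M=\begin{bmatrix}\mathbf M_1\\ \mathbf M_2\\ \mathbf M_3\end{bmatrix}=
\begin{bmatrix}
\beta I+\mathcal N_\chi&-V_\chi&W_\chi\\
\gamma^+\mathcal N_\chi&-\mathcal V_\chi&(\beta-\mu)I+\mathcal W_\chi\\
0&\mathcal K_\omega&-\mathcal M_\omega
\end{bmatrix}:\mathbb X\to\mathbb Y .
\]
It is bounded by \eqref{rows} and Lemmas \ref{iso}, \ref{cpt} and \ref{LB}.

\begin{theorem}\label{main}
Let $\chi\in X^2_+$; in particular, $\chi$ may be any function in $X_+^4$. For every $\omega\in\R$, the operator $\mathbf M:\mathbb X\to\mathbb Y$ has a bounded inverse.
\end{theorem}

\begin{proof}
\textsf{Step 1. Cancelling the localised potential.} Define
\begin{gather*}
\mathbf G:H^1(\Omega_2)\times H^{-\ha}(S)\to\widetilde H^{-1}(\Omega_2)\times H^{-\ha}(S),\\
\mathbf G(u,\psi)=\big(\check A_2u+\gamma^*\psi,\ \mathcal K_\omega\psi-\mathcal M_\omega\gamma^+u\big).
\end{gather*}
Let $F=(F_1,F_2,F_3)\in\mathbb Y$ and put $d=\beta^{-1}(F_2-\gamma^+F_1)$. Then $d\in H^{\ha}(S)$, because $\beta$ is Lipschitz and positive. By Lemmas \ref{key} and \ref{iso}, the equation $\mathbf M(u,\psi,\varphi)=F$ is equivalent to
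\begin{equation}\label{red}
\varphi=\gamma^+u+d,\qquad
\mathbf G(u,\psi)=\big(\mathcal P_\chi^{-1}(F_1-W_\chi d),\ F_3+\mathcal M_\omega d\big).
\end{equation}
It therefore suffices to invert $\mathbf G$.

\textsf{Step 2. The operator $\mathbf G$ is Fredholm of index zero.} Put
\[
\langle\mathcal Bu,v\rangle=\int_{\Omega_2}(\mathbf a_2\nabla u\cdot\nabla v+uv)\,dx,\qquad
\mathbf G_0(u,\psi)=\big(\gamma^*\psi-\mathcal Bu,\ \tfrac12\psi-\mathcal L_0\gamma^+u\big).
\]
Since $(\check A_2+\mathcal B)u=(1+\omega^2\kappa_2)u$, the compact embedding $H^1(\Omega_2)\subset L_2(\Omega_2)$ and Lemma \ref{cpt} show that $\mathbf G-\mathbf G_0$ is compact. The equation $\mathbf G_0(u,\psi)=(f,g)$ is equivalent to
\[
\psi=2g+2\mathcal L_0\gamma^+u,\qquad(\mathcal B-2\gamma^*\mathcal L_0\gamma^+)u=2\gamma^*g-f .
\]
By Lemma \ref{cpt},
\[
\langle(\mathcal B-2\gamma^*\mathcal L_0\gamma^+)u,\overline u\rangle\ge\langle\mathcal Bu,\overline u\rangle\ge c\|u\|^2_{H^1(\Omega_2)} .
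\]
So $\mathbf G_0$ is invertible by the Lax--Milgram lemma, and $\mathbf G$ is Fredholm of index zero.

\textsf{Step 3. The operator $\mathbf G$ is injective.} If $\mathbf G(u,\psi)=0$, then $\mathbf M(u,\psi,\gamma^+u)=0$ by \eqref{red}. Set $u_2=u$, $\psi_1=\psi_2=\psi$, $\varphi_1=\varphi_2=\gamma^+u$ and $u_1=W_\omega\varphi_1-V_\omega\psi_1$. These functions solve \eqref{e1}--\eqref{e4} with zero data. Theorems \ref{equiv} and \ref{uniq} give $u=0$ and $\psi=T_2^+u=0$.

By the Fredholm alternative, $\mathbf G$ has a bounded inverse. By \eqref{red}, so does $\mathbf M$.
\end{proof}

Let $\mathbb H$ be $\mathbb X$ with its first factor replaced by $H^{1,0}(\Omega_2;A_2)$. Let $\mathbb F$ be $\mathbb Y$ with its first factor replaced by $H^{1,0}(\Omega_2;\Delta)$.

\begin{corollary}
If $\chi\in X^3_+$, then $\mathbf M:\mathbb H\to\mathbb F$ is an isomorphism.
\end{corollary}

\begin{proof}
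By Lemma \ref{LA}, $\mathcal R_\chi=\Delta\mathbf P_\chi-I$ is bounded from $H^{-1}(\R^3)$ to $H^1(\R^3)$. For $U\in\mathbb X$, formulas \eqref{rows} and \eqref{WV} give
\[
\Delta\mathbf M_1U-A_2u=\mathcal R_\chi(\check A_2u+\gamma^*\psi)+\operatorname{div}\mathcal R_\chi\gamma^*(d\,\mathbf a_2n)\qquad\text{in }\Omega_2 .
\]
The $L_2(\Omega_2)$ norm of the right side is at most $C\|U\|_{\mathbb X}$. Hence $U\in\mathbb H$ if and only if $\mathbf MU\in\mathbb F$, and Theorem \ref{main} gives the equivalence of the norms.
\end{proof}

\begin{corollary}
System \eqref{e1}--\eqref{e4} and the transmission problem \eqref{TP} each have exactly one solution. It depends continuously on the data as long as $\operatorname{supp}f_1$ stays in a fixed ball.
\end{corollary}

\begin{proof}
Theorem \ref{main} determines $U$ from \eqref{e1}--\eqref{e2}. Equations \eqref{e3}--\eqref{e4} then give the other unknowns explicitly. Now apply Theorem \ref{equiv}.
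\end{proof}

\begin{remark}
The unique continuation step is inherent in Theorem \ref{main}: by \eqref{weak} and \eqref{rows}, any solution of $A_2u=0$ with zero Cauchy data gives an element $(u,0,0)$ of the null space of $\mathbf M$. We also note that \cite{CMN18} contains a separate corollary on other Sobolev exponents for infinitely smooth $\chi$, which we do not reprove.
\end{remark}

\appendix

\section{Cut-off functions}\label{A}

The following classes come from Chkadua et al \cite{CMN09}. Compact support is not required.

\begin{definition}
A real function $\chi(x)=\breve\chi(|x|)$ belongs to $X^k_+$ if $\breve\chi\in W_1^k(0,\infty)$, $\varrho\breve\chi\in L_1(0,\infty)$, $\breve\chi(0)=1$, and
\[
\sigma_\chi(t):=\int_0^\infty\breve\chi(\varrho)\,\frac{\sin\varrho t}{t}\,d\varrho>0\qquad\text{for all }t\ge0 .
\]
At $t=0$ the quotient is read as $\varrho$.
\end{definition}

\begin{lemma}\label{LA}
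Let $\chi\in X^k_+$ with $k=2$ or $k=3$. Then $\widehat{P_\chi}(\xi)=-\sigma_\chi(|\xi|)$, and $(1+t^2)\sigma_\chi(t)$ lies between two positive constants. The operator $\mathcal R_\chi=\Delta\mathbf P_\chi-I$ is bounded from $H^{-1}(\R^3)$ to $H^{k-2}(\R^3)$.
\end{lemma}

\begin{proof}
The kernel $P_\chi$ is integrable, and spherical coordinates give its Fourier transform. In particular, $\sigma_\chi$ is continuous. For $t>0$, integration by parts gives
\[
t^2\sigma_\chi(t)-1=\int_0^\infty\breve\chi'(\varrho)\cos\varrho t\,d\varrho=-\frac1t\int_0^\infty\breve\chi''(\varrho)\sin\varrho t\,d\varrho .
\]
The last integral is bounded. If $k=3$, one more integration by parts shows that it is $O(t^{-1})$. Thus the symbol $t^2\sigma_\chi(t)-1$ of $\mathcal R_\chi$ is $O((1+t)^{1-k})$, which proves the last assertion. It also follows that the continuous positive function $(1+t^2)\sigma_\chi(t)$ tends to $1$ at infinity, which proves the two-sided bound.
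\end{proof}

\section{Properties of the localised potentials}\label{B}

Let $P_\Delta(x)=-1/(4\pi|x|)$, and let $V_\Delta g=-P_\Delta*\gamma^*g$ be the harmonic single layer potential. We use three classical facts.
\begin{itemize}
\item $V_\Delta$ is continuous from $H^{\ha}(S)$ to $H^1_{loc}(\R^3)$ and to $H^2(\Omega_2)$ (McLean \cite[Ch.~6]{McL}).
\item For H\"older continuous $g$, the potential $V_\Delta g$ is continuous in $\R^3$. Its gradient extends continuously to $\overline\Omega_2$, and its limit on $S$ is $\ha gn$ plus the principal value of the differentiated integral (Colton \& Kress \cite[Ch.~2]{CK1}).
\item The principal value convolutions with $\partial_k\partial_jP_\Delta$ are bounded in $L_2(\R^3)$ (the Calder\'on--Zygmund theorem; Stein \cite[Ch.~II]{St}).
\end{itemize}

\begin{lemma}\label{LB}
Let $\chi\in X_+^2$. The operators $\mathcal N_\chi:L_2(\Omega_2)\to L_2(\Omega_2)$ and $W_\chi:H^{\ha}(S)\to H^1(\Omega_2)$ are bounded, and
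\begin{equation}\label{trace}
\gamma^+V_\chi=\mathcal V_\chi,\qquad\gamma^+W_\chi=-\mu I+\mathcal W_\chi .
\end{equation}
As usual, $\mathcal V_\chi$ and $\mathcal W_\chi$ are extended by continuity from smooth densities to $H^{-\ha}(S)$ and $H^{\ha}(S)$, respectively.
\end{lemma}

\begin{proof}
The derivative $\breve\chi'$ is bounded and continuous, and $\breve\chi(0)=1$. Hence $D=P_\chi-P_\Delta$ satisfies, with $r=|x|$,
\begin{equation}\label{D}
|D|\le C,\qquad|\nabla D|\le Cr^{-1},\qquad|\nabla^2D|\le C\big(r^{-2}+r^{-1}|\breve\chi''(r)|\big).
\end{equation}
So on $\Omega_2\times\Omega_2$ the kernel of $\mathcal N_\chi$ is $\sum_{k,j}(\mathbf a_2)_{kj}(x)\,\partial_k\partial_jP_\Delta(x-y)$ plus a term dominated by a locally integrable function of $x-y$. The Calder\'on--Zygmund theorem and Young's inequality bound $\mathcal N_\chi$ in $L_2(\Omega_2)$.

For $g\in H^{\ha}(S)$ we have $\Delta(V_\chi g-V_\Delta g)=-\mathcal R_\chi\gamma^*g$ in $\R^3$, and the right side is in $L_2(\R^3)$ by Lemma \ref{LA}. By interior regularity, $V_\chi-V_\Delta$ is bounded from $H^{\ha}(S)$ to $H^2(\Omega_2)$, and therefore so is $V_\chi$. Differentiation under the integral sign gives
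\begin{equation}\label{WV}
W_\chi\varphi=-\operatorname{div}V_\chi(\varphi\,\mathbf a_2n).
\end{equation}
The Lipschitz entries of $\mathbf a_2n$ are multipliers in $H^{\ha}(S)$, so $W_\chi$ is bounded as claimed.

By \eqref{D}, the kernels $D$ and $\nabla D$ are weakly singular on $S$. Their surface potentials with bounded densities are therefore continuous across $S$. For smooth densities, \eqref{trace} now follows from \eqref{WV} and the limit relations for $V_\Delta$, the jump term being $-\ha(n\cdot\mathbf a_2n)\varphi=-\mu\varphi$. The general case follows by continuity.
\end{proof}

\section{Properties of the radiating potentials}\label{C}

With $z$, $J$ and $\lambda$ as in Section \ref{s2}, let $\Gamma(x,\omega)=-e^{i\lambda|z|}/(4\pi J|z|)$, and put
\begin{gather*}
V_\omega\psi(y)=-\int_S\Gamma(x-y,\omega)\psi(x)\,dS_x,\qquad
W_\omega\varphi(y)=-\int_S[T_1(x,\partial_x)\Gamma(x-y,\omega)]\varphi(x)\,dS_x,\\
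\mathcal P_\omega f(y)=\int_{\Omega_1}\Gamma(x-y,\omega)f(x)\,dx .
\end{gather*}
The function $\vartheta=dS_x/(J\,dS_z)$ is smooth and positive on $S$, and $T_1=\vartheta^{-1}\partial_\nu$ by \eqref{change}. In the variable $z$, the functions $V_\omega\psi$ and $W_\omega\varphi$ are the standard layer potentials of $\Delta+\lambda^2$ with densities $\vartheta\psi$ and $\varphi$. The following statements are thus the classical ones for the Helmholtz and Laplace operators; the case $\lambda<0$ follows by complex conjugation. For (C1) and (C3) see McLean \cite[Chs.~6--9]{McL}. For (C2) see Colton \& Kress \cite[Section 3.1]{CK2} or N\'ed\'elec \cite[Ch.~4]{Ned}.

\begin{itemize}
\item[(C1)] The potentials $V_\omega$ on $H^{-\ha}(S)$ and $W_\omega$ on $H^{\ha}(S)$ map continuously into $H^1(\Omega_2)$ and $H^1_{loc}(\Omega_1)$. Their values lie in $Z(\Omega_1)$ and solve $A_1w=0$ off $S$. On $S$,
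\begin{equation}\label{jump}
\gamma^\pm V_\omega=\mathcal V_\omega,\quad T_1^\pm V_\omega=\pm\tfrac12I+\mathcal W'_\omega,\quad
\gamma^\pm W_\omega=\mp\tfrac12I+\mathcal W_\omega,\quad T_1^\pm W_\omega=\mathcal L_\omega ,
\end{equation}
where $\mathcal V_\omega$, $\mathcal W_\omega$, $\mathcal W'_\omega$ and $\mathcal L_\omega$ are the single layer, double layer, transposed double layer and hypersingular boundary operators. The potential $\mathcal P_\omega$ maps $L_2(\Omega_1)$ functions supported in a fixed ball continuously into $H^2_{loc}(\R^3)$. The function $\mathcal P_\omega f$ is radiating, and $A_1\mathcal P_\omega f$ is the zero extension of $f$.

\item[(C2)] Since $S$ is smooth, $\mathcal W_\omega':H^{-\ha}(S)\to H^{\ha}(S)$ is bounded.

\item[(C3)] Let $u_1\in H^1_{loc}(\Omega_1)\cap Z(\Omega_1)$, and let $f_1=A_1u_1$ be in $L_2(\Omega_1)$ and have bounded support. Then $\mathcal P_\omega f_1-V_\omega T_1^-u_1+W_\omega\gamma^-u_1$ equals $u_1$ in $\Omega_1$ and $0$ in $\Omega_2$.
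\end{itemize}

\begin{thebibliography}{99}

\bibitem{CMN18} Chkadua O, Mikhailov SE, Natroshvili D. Singular localised boundary-domain integral equations of acoustic scattering by inhomogeneous anisotropic obstacle. \emph{Math Methods Appl Sci.} 2018; doi:10.1002/mma.5268; arXiv:1807.10799.

\bibitem{Mik02} Mikhailov SE. Localized boundary-domain integral formulations for problems with variable coefficients. \emph{Eng Anal Bound Elem.} 2002;26:681--690.

\bibitem{CMN09} Chkadua O, Mikhailov SE, Natroshvili D. Analysis of some localized boundary-domain integral equations. \emph{J Integral Equations Appl.} 2009;21:405--447.

\bibitem{CMN13} Chkadua O, Mikhailov SE, Natroshvili D. Localized boundary-domain singular integral equations based on harmonic parametrix for divergence-form elliptic PDEs with variable matrix coefficients. \emph{Integral Equations Operator Theory.} 2013;76:509--547.

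\bibitem{CMN17} Chkadua O, Mikhailov SE, Natroshvili D. Localized boundary-domain singular integral equations of Dirichlet problem for self-adjoint second-order strongly elliptic PDE systems. \emph{Math Methods Appl Sci.} 2017; doi:10.1002/mma.4100; arXiv:1510.04974.

\bibitem{CE} Chkadua O, Ediberidze A. Localized boundary-domain integral equations approach for Dirichlet pseudo-oscillation problem of the couple-stress elasticity. \emph{Trans A Razmadze Math Inst.} 2023;177:367--389.

\bibitem{GMN} Gorgisheli S, Mrevlishvili M, Natroshvili D. Boundary-transmission problems of the theory of acoustic waves for piecewise inhomogeneous anisotropic multi-component Lipschitz domains. \emph{Trans A Razmadze Math Inst.} 2020;174(3).

\bibitem{Mik18} Mikhailov SE. Analysis of segregated boundary-domain integral equations for BVPs with non-smooth coefficient on Lipschitz domains. arXiv:1710.03595.

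\bibitem{Cae} Caetano AM, et al. Integral equation methods for acoustic scattering by fractals. \emph{Proc R Soc A.} 2025;481:20230650.

\bibitem{JN} Johnson C, N\'ed\'elec J-C. On the coupling of boundary integral and finite element methods. \emph{Math Comp.} 1980;35:1063--1079.

\bibitem{CK2} Colton D, Kress R. \emph{Inverse Acoustic and Electromagnetic Scattering Theory.} 3rd ed. Springer; 2013.

\bibitem{Hor} H\"ormander L. \emph{The Analysis of Linear Partial Differential Operators III.} Springer; 1985.

\bibitem{BM} Burton AJ, Miller GF. The application of integral equation methods to the numerical solution of some exterior boundary-value problems. \emph{Proc R Soc Lond A.} 1971;323:201--210.

\bibitem{McL} McLean W. \emph{Strongly Elliptic Systems and Boundary Integral Equations.} Cambridge University Press; 2000.

\bibitem{CK1} Colton D, Kress R. \emph{Integral Equation Methods in Scattering Theory.} Wiley; 1983.

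\bibitem{St} Stein EM. \emph{Singular Integrals and Differentiability Properties of Functions.} Princeton University Press; 1970.

\bibitem{Ned} N\'ed\'elec J-C. \emph{Acoustic and Electromagnetic Equations.} Springer; 2001.

\end{thebibliography}

\end{document}
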